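# Prime ideals, finiteness conditions and centres of affine cellular algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carvalho, Koenig, Lomp and Shalile described affine cellular algebras with reduced coefficient rings and nondegenerate cell forms. We remove both hypotheses. We determine the prime ideals and the radical of an arbitrary affine cellular algebra, and decide when it is isomorphic to its asymptotic algebra, finitely generated, or Noetherian. Every finitely generated affine cellular algebra turns out to be finitely presented, and we compute its Gelfand–Kirillov dimension. We also answer the four questions posed in their paper.

## 1. Introduction

Throughout, $k$ is a commutative Noetherian ring, and *affine* means finitely generated as a $k$-algebra. Let $A$ be an affine cellular $k$-algebra, as defined in [KX] and [CKLS], with involution $i$, centre $Z$ and cell chain
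$$0=J_0\subset J_1\subset\dots\subset J_r=A.$$
The layer $J_j/J_{j-1}$ is $M_{n_j}(B_j)$ with the product $X\cdot Y=X\psi_jY$, where $B_j$ is commutative and affine. The action of $A$ on the cell lattice $\Delta_j=B_j^{n_j}$ is a homomorphism $\lambda_j:A\to M_{n_j}(B_j)$. Put
$$\hat A=\prod_jM_{n_j}(B_j),\qquad \hat B=\prod_jB_j,\qquad \Phi=(\lambda_j)_j:A\to\hat A.$$
Here $\hat A$ is the *asymptotic algebra* and $\hat B$ is its centre. Despite its name, $A$ need not be affine.

### Previous results

Koenig and Xi [KX, Theorem 3.12] classified the simple modules and proved that $A\cong\hat A$ if every $\det\psi_j$ is a unit.

Carvalho, Koenig, Lomp and Shalile [CKLS] proved that $A$ is a PI ring. Their embedding and dimension results assume the following, at least up to the first faithful layer:

**(H)** Every $B_j$ is reduced and every $\det\psi_j$ is a non-zero-divisor. Equivalently, every $A/J_j$ is semiprime.

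Under (H) they embed $A$ in $\hat A$ and identify $Z$ with the preimage of $\hat B$. Over a field they deduce $\operatorname{GKdim}A\le\max_j\dim B_j$, with equality if the layers are finitely generated left modules. They show that $A$ is Noetherian if, in addition to (H), it is affine and all $\dim B_j\le1$. They ask:

1. When is the centre of a semiprime affine cellular algebra Noetherian?
2. When is a semiprime affine cellular algebra affine?
3. Is the centre of a semiprime Noetherian affine cellular algebra affine?
4. Is the centre of an affine cellular algebra affine cellular?

Li and Sun [LS] later characterised the Artinian, semisimple and separable affine cellular algebras over a field, and showed there that (H) forces the Jacobson radical to vanish. These are the strongest general results known to me.

### New results

Let $U_j\subseteq\operatorname{Spec}B_j$ be the open set of primes modulo which $\psi_j\ne0$.

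**Theorem A.**

1. $(\ker\Phi)^r=0$, and $A$ satisfies the standard identity of degree $2(n_1+\dots+n_r)$.
2. The assignment
$$(j,\mathfrak p)\mapsto P(j,\mathfrak p)=\{a\in A:\psi_j\lambda_j(a)\in M_{n_j}(\mathfrak p)\}$$
is a bijection $\bigsqcup_jU_j\to\operatorname{Spec}A$.
3. The prime radical $N$ of $A$ is nilpotent. It consists of those $a$ for which all entries of all $\psi_j\lambda_j(a)$ are nilpotent. If $k$ is a Jacobson ring, then $N$ is the Jacobson radical.
4. If $A$ is semiprime, then $\Phi$ is injective and $Z=\Phi^{-1}(\hat B)$.
5. A surjective $k$-algebra homomorphism $A\to\hat A$ exists if and only if every $\det\psi_j$ is a unit. In that case $\Phi$ is an isomorphism.

A *point* is a $k$-algebra homomorphism $\xi:B_j\to K$, for some $j$, to an algebraically closed field. Its *standard module* is the $K\otimes_kA$-module $\Delta(\xi)=\Delta_j\otimes_{B_j}K$.

For a finite-dimensional simple $K\otimes_kA$-module $L$, let $T_L\subseteq K$ be the $k$-algebra generated by the coefficients of the characteristic polynomials of the elements of $A$ on $L$. Say that $L$ *controls* $\xi$ if $\xi(B_j)$ is integral over $T_L$.

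**Theorem B.** The following are equivalent.

- (a) $A$ is affine.
- (b) $A$ is a finitely presented $k$-algebra.
- (c) Every $\Delta_j$, or equivalently $\hat A$, is a finitely generated left $A$-module.
- (d) For every point $\xi$, every simple *quotient* of $\Delta(\xi)$ controls $\xi$.

**Theorem C.** The following are equivalent, and imply that $A$ is finitely presented.

- (a) $A$ is left (equivalently, right) Noetherian.
- (b) Every element of $\hat B$ satisfies a monic polynomial with coefficients in $\Phi(A)$.
- (c) $\hat B\,\Phi(A)$ is a finitely generated left $A$-module.
- (d) For every point $\xi$, every *composition factor* of $\Delta(\xi)$ controls $\xi$.

**Theorem D.** Let $k$ be a field. Then $\operatorname{GKdim}A/N=\max_j\dim U_j$. If $A$ is affine, or if every $\det\psi_j$ is a non-zero-divisor, then
$$\operatorname{GKdim}A=\max_j\dim B_j.$$

*Linkage* is the equivalence relation on $K$-valued points generated by the condition that $\Delta(\xi)$ and $\Delta(\eta)$ share a composition factor.

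**Theorem E.**

1. If $A$ is semiprime, then $Z$ is Noetherian if and only if $Z$ is affine, if and only if $\hat B$ is integral over $\Phi(Z)$.
2. If $A$ is semiprime and $k$ is an $\mathbb F_p$-algebra, these conditions hold if and only if $A$ is Noetherian and the linkage classes have bounded size. This criterion fails in characteristic zero.
3. Over every field there is a prime, Noetherian, finitely presented affine cellular algebra whose centre is neither Noetherian nor affine cellular. It satisfies (H), its layers are idempotent, and all its $B_j$ are polynomial rings.

Theorem B answers Question 2 without assuming semiprimeness. Theorem E gives criteria answering Question 1, and negative answers to Questions 3 and 4. Section 7 treats a common variant of the definition of a cell ideal, for which the answer to Question 2 is different.

## 2. Preliminaries

When discussing one layer, we replace $A$ by $A/J_{j-1}$ and drop the index. By the definition and [KX, Proposition 2.2], the cell ideal is $J=M_n(B)$, and there are homomorphisms $\lambda,\rho:A\to M_n(B)$ with
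$$a\cdot X=\lambda(a)X,\qquad X\cdot a=X\rho(a),\qquad X\cdot Y=X\psi Y. \tag{1}$$
The dot denotes multiplication in $A$. Thus $J=\Delta\otimes_B\Delta'$, where $\Delta$ consists of columns and $\Delta'$ of rows. The right action on $\Delta'$ is defined through $i$ and the flip map, which says that
$$\rho(a)=\lambda(i(a))^{\mathsf T}. \tag{2}$$
We use (2) only for the implication (a)⇒(d) of Theorem B.

From (1) we get $\lambda(X)=X\psi$ for $X\in J$, and $\psi\lambda(a)=\rho(a)\psi$. For matrix units and $b\in B$,
$$E_{st}\cdot a\cdot(bE_{uv})=b\,(\psi\lambda(a))_{tu}E_{sv}. \tag{3}$$
Let $I\subseteq B$ be the ideal generated by the entries of $\psi$. For ideals $\mathfrak a,\mathfrak b$ of $B$, the set $M_n(\mathfrak a)$ is an ideal of $A$, and $M_n(\mathfrak a)\cdot M_n(\mathfrak b)=M_n(\mathfrak a\mathfrak bI)$.

We need two standard facts about trace rings of prime PI rings [MR, §13.9]. Let $R\subseteq M_m(K)$ be a $k$-subalgebra spanning $M_m(K)$ over a field $K$. Let $T\subseteq K$ be the $k$-algebra generated by the coefficients of the characteristic polynomials of its elements.

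- **(T1)** $R$ and $TR$ have a common nonzero ideal.
- **(T2)** If $R$ is affine, then $T$ is affine and $TR$ is a finite $T$-module.

It is immaterial whether one also adjoins to $T$ the centre of $R$, since that centre is integral over $T$.

## 3. Proof of Theorem A

**Part 1.** Put $N_j=\ker\lambda_j$. Then $N_jJ_j\subseteq J_{j-1}$, so $N_1\cdots N_r=0$. By the Amitsur–Levitzki theorem, the standard polynomial $s_{2n_j}$ takes its values in $N_j$. Finally, $s_{2(n_1+\dots+n_r)}$ is a signed sum of products $s_{2n_1}\cdots s_{2n_r}$ in disjoint sets of variables.

**Part 2.** The argument extends the classification of simple modules in [KX]. For each prime $P$ there is exactly one $j$ with $J_{j-1}\subseteq P$ and $J_j\not\subseteq P$. So it suffices to classify the primes not containing a cell ideal $J$.

Given such a $P$, let $\mathfrak p$ be the largest ideal of $B$ with $M_n(\mathfrak p)\subseteq P$. The product formula above shows that $\mathfrak p$ is prime. It does not contain $I$, because $M_n(I)=J^2\not\subseteq P$. Moreover, $a\in P$ if and only if $JaJ\subseteq P$. By (3), this means $\psi\lambda(a)\in M_n(\mathfrak p)$. Hence $P=P(\mathfrak p)$.

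Conversely, let $\mathfrak p\in U$, put $\bar B=B/\mathfrak p$, and let $\kappa$ be its fraction field. The subspace $\ker\psi\subseteq\kappa^n$ is $A$-stable, so we have a representation
$$\pi:A\to\operatorname{End}_\kappa(\kappa^n/\ker\psi)$$
with kernel $P(\mathfrak p)$. The operators $X\psi$ span this endomorphism ring over $\kappa$. Therefore $\pi(A)$ is prime. Also $M_n(\mathfrak a)\subseteq P(\mathfrak p)$ if and only if $\mathfrak aI^2\subseteq\mathfrak p$, that is, $\mathfrak a\subseteq\mathfrak p$. So $P(\mathfrak p)$ determines $\mathfrak p$.

We record a consequence. Since $\pi(J)$ is a $\bar B$-module whose $\kappa$-span contains $1$, there is $0\ne\delta\in\bar B$ with
$$\delta\bar B\subseteq\pi(A)\subseteq\bar B\pi(A). \tag{4}$$
The last ring is a quotient of $B\lambda(A)\subseteq M_n(B)$, so it is finite over $\bar B$.

**Part 3.** Intersecting all $P(j,\mathfrak p)$ gives the description of $N$, since the defining condition is vacuous for $\mathfrak p\notin U_j$. By induction on $r$, some power $N^e$ lies in $J_1$. Then $N^{2e+1}\subseteq J_1NJ_1\subseteq M_{n_1}(\operatorname{nil}B_1)$, which is a nilpotent ideal.

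If $k$ is Jacobson, so is $B_j$. Each $\mathfrak p\in U_j$ is then an intersection of maximal ideals $\mathfrak m\in U_j$, and $P(j,\mathfrak p)$ is the intersection of the corresponding $P(j,\mathfrak m)$. These are maximal ideals, because $\pi$ is surjective when $\bar B=\kappa$. Hence $N$ is the Jacobson radical.

**Part 4.** Injectivity follows from Part 1. If $z$ is central, then $\lambda_j(z)X=X\rho_j(z)$ for all $X$, so $\lambda_j(z)$ is scalar. The converse follows from injectivity.

As in [CKLS], the layers above a faithful one may be omitted here: if $\ker\lambda_m=J_{m-1}$, then $(\lambda_1,\dots,\lambda_m)$ has the same kernel as $\Phi$.

**Part 5.** The map $\Phi$ is triangular with respect to the cell chain, with diagonal components $X\mapsto X\psi_j$. It is therefore bijective if all determinants are units.

Conversely, let $\theta:A\to\hat A$ be surjective. We must show that $\xi(\psi_j)$ is invertible for every point $\xi:B_j\to K$. The cell chain splits over $k$ by definition, so we may extend scalars and assume $k=K$. Let $\mathcal X$ be the algebraic set of all $K$-valued points, and write $n(\xi)=n_j$ for a point of $B_j$.

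Specialising $\theta$ at $\eta\in\mathcal X$ gives surjections $\theta_\eta:A\to M_{n(\eta)}(K)$ with pairwise distinct kernels. By Part 2 and (4), $\ker\theta_\eta=P(j,\ker\xi)$ for a unique $\xi=f(\eta)\in\mathcal X$. Thus $f$ is injective, and
$$n(\eta)=\operatorname{rank}\xi(\psi_j)\le n(\xi). \tag{5}$$

The index $j$ is the least one with $\theta_\eta(J_j)\ne0$, which is a locally closed condition on $\eta$. On that layer,
$$\theta_\eta(bE_{st})=\xi(b)\theta_\eta(E_{st}),$$
and some $\theta_\eta(E_{st})$ is nonzero. Hence $f$ is a morphism on each piece of a finite locally closed partition of $\mathcal X$.

By the Ax–Grothendieck theorem [Ax], an injective self-map of an algebraic set with constructible graph is surjective. (This first-order assertion reduces to $\overline{\mathbb F}_p$, where it follows by counting points over large finite fields.) By (5), we may apply it to the restriction of $f$ to $\{\eta:n(\eta)\ge n_j\}$. So every point $\xi$ of $B_j$ equals $f(\eta)$ with $n(\eta)\ge n_j$. By (5) again, $\xi(\psi_j)$ has rank $n_j$. ∎

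## 4. Finite generation and finite presentation

In the first two lemmas, $T_L$ and "controls" are defined as before, with an arbitrary $k$-algebra $R$ in place of $A$.

**Lemma 1.** Let $B$ be commutative and affine, and let $M$ be an $R\otimes_kB$-module that is finite over $B$. Suppose that for every point $\xi:B\to K$, every simple quotient of $M\otimes_BK$ controls $\xi$. Then $M$ is finitely generated over $R$.

*Proof.* Suppose not. The hypothesis passes to quotients and $M$ is Noetherian over $B$. So we may assume that all proper $R\otimes B$-quotients of $M$ are finitely generated over $R$. Replace $R$ and $B$ by their images in $\operatorname{End}M$, and put $S=RB$, a finite $B$-algebra. Then:

$(*)$ No nonzero $S$-submodule of $M$ lies in a finitely generated $R$-submodule.

Let $M'\ne0$ be an $S$-submodule, and write $M=M_0+M'$ with $M_0$ finitely generated over $R$. Let $s_1,\dots,s_t$ generate $\mathfrak A=\operatorname{ann}_SM'$ over $B$. Then $\mathfrak AM=\sum_ls_lM_0$. This lies in a finite sum of modules $bM_0$ with $b\in B$, so $\mathfrak A=0$ by $(*)$.

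Thus every nonzero submodule of $M$ is faithful. It follows that $S$ is prime, $B$ is a domain, and $M$ is torsion-free over $B$.

Let $K$ be an algebraic closure of $\operatorname{Frac}B$, and let $L$ be a simple quotient of $M\otimes_BK$. The algebra $S\otimes_B\operatorname{Frac}B$ is simple, so $S$ embeds in $\operatorname{End}_KL$. By Burnside's theorem, $R$ spans $\operatorname{End}_KL$.

By hypothesis, $B\subseteq\sum_lT_Lb_l$ for finitely many $b_l\in B$. Let $C\ne0$ be a common ideal of $R$ and $T_LR$, as in (T1). Then $CB$ is a nonzero ideal of $S$ contained in $\sum_lRb_l$. If the finitely many elements $m_u$ generate $M$ over $B$, then
$$0\ne CBM\subseteq\sum_{l,u}Rb_lm_u.$$
This contradicts $(*)$. ∎

**Lemma 2.** Let $R$ be affine and let $L$ be a finite-dimensional simple $K\otimes_kR$-module, with $K$ algebraically closed. Let $W\ne0$ be a finitely generated $R$-submodule of $L$, or a finitely generated $R\otimes_kR$-submodule of $L\otimes_KL$. If $c\in K$ and $cW\subseteq W$, then $c$ is integral over $T_L$.

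*Proof.* By (T2), $T_LW$ is a finite $T_L$-module. It is also a faithful $T_L[c]$-module. ∎

**Lemma 3.** If a cell ideal $J$ is finitely generated as a left ideal and $A/J$ is affine, then $A$ is affine.

*Proof.* Choose finitely many generators $u_l$ of $J$, including the matrix units. Choose an affine subalgebra $A'$ that maps onto $A/J$, contains the $u_l$, and satisfies $bu_l\in\sum_mA'u_m$ for all $l$ and all $b$ in a finite generating set of $B$. Then $\sum_mA'u_m$ is $B$-stable and contains the matrix units, so it equals $J$. Hence $A'=A$. ∎

We now construct presentations, with degree bounds that will also give Theorem D. Let $F\to A$ be a surjection from a free algebra of finite rank, and let $F_d$ consist of the elements of degree at most $d$. For an $F$-bimodule $W$ with a chosen finite generating set $\{w_l\}$, put $W[d]=\sum_lF_dw_lF_d$.

Call a sub-bimodule $W$ of a finitely generated bimodule $Q$ *undistorted* if it is finitely generated and
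$$W\cap Q[d]\subseteq W[O(d)]\qquad(d\ge1).$$
Here $O(d)$ denotes a bound linear in $d$, with constant depending only on the fixed data.

**Lemma 4.** If $\Delta$ and $\Delta'$ are finitely generated over $A$, there is a surjection $Q\to J$ from a finitely generated free $F$-bimodule whose kernel is undistorted.

*Proof.* Choose a surjection $G\to B$ from a free algebra of finite rank. Its kernel has a finite generating set $\mathcal R$ such that each element of the kernel of degree at most $d$ is a sum of terms $g\gamma g'$, with $\gamma\in\mathcal R$ and $g,g'\in G_d$. Indeed, take the commutators of the generators, together with lifts of commutative relations whose top-degree forms generate the ideal of all top-degree forms of relations.

Choose surjections $P\to\Delta$ and $P'\to\Delta'$ from free left and right $F$-modules with finite bases $(e_s)$ and $(e'_t)$. Arrange that the first $n$ basis vectors map to the standard $B$-bases. Lift the action of each generator of $G$ to $F$-endomorphisms of $P$ and $P'$. Then $P$ is an $F$–$G$-bimodule and $P'$ is a $G$–$F$-bimodule. The action of an element of $G_d$ raises degrees by $O(d)$.

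Put $Q=P\otimes_kP'$, which maps onto $J$. For $Y\in M_n(G)$ define
$$\Theta(Y)=\sum_{s,t\le n}e_sY_{st}\otimes e'_t .$$
Its image in $J$ is the image of $Y$ in $M_n(B)$. For each generator $x$ of $F$, lift $\lambda(x)$ and $\rho(x)$ to matrices $\tilde\lambda(x),\tilde\rho(x)\in M_n(G)$. For all $s,t$, lift the image of $e_s\otimes e'_t$ in $J$ to a matrix $Y^{st}\in M_n(G)$.

Let $W\subseteq\ker(Q\to J)$ be generated by the following finitely many elements:

- (i) $e_sy\otimes e'_t-e_s\otimes ye'_t$, for the generators $y$ of $G$;
- (ii) $\bigl(xe_s-\sum_{u\le n}e_u\tilde\lambda(x)_{us}\bigr)\otimes e'_t$ for $s\le n$, and $e_s\otimes\bigl(e'_tx-\sum_{u\le n}\tilde\rho(x)_{tu}e'_u\bigr)$ for $t\le n$;
- (iii) $e_s\otimes e'_t-\Theta(Y^{st})$;
- (iv) $e_s\gamma\otimes e'_t$, for $\gamma\in\mathcal R$.

Indices without a stated restriction run through the whole basis. In the rest of the proof all elements have degree $O(d)$, and $\equiv$ means congruence modulo $W[O(d)]$.

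Moving one letter at a time, (i) gives $vg\otimes v'\equiv v\otimes gv'$ for $v\in P$, $g\in G$ and $v'\in P'$. Together with (ii), this gives
$$x\Theta(Y)\equiv\Theta(\tilde\lambda(x)Y),\qquad \Theta(Y)x\equiv\Theta(Y\tilde\rho(x)).$$
Apply (iii) to a monomial in $Q[d]$, and then apply these rules at most $2d$ times. Each step increases $\deg Y$ by a bounded amount, and each error term is multiplied by at most $d$ further letters on either side. So every $q\in Q[d]$ satisfies $q\equiv\Theta(Y)$ with $\deg Y=O(d)$.

If $q$ maps to zero in $J$, the entries of $Y$ are sums of terms $g\gamma g'$ with $g,g'$ of degree $O(d)$. Since $e_sg$ is an $F$-linear combination of basis vectors, (iv) gives
$$e_sg\gamma g'\otimes e'_t\equiv(e_sg)\gamma\otimes g'e'_t\equiv0.$$
Therefore $q\in W[O(d)]$. ∎

**Proposition 5.** Suppose all $\Delta_j$ are finitely generated over $A$. Then $A$ is finitely presented. If $k$ is a field, then $\operatorname{GKdim}A=\max_j\dim B_j$.

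*Proof.* By Lemma 3 and induction, $A$ is affine. Fix $F\to A$ as above, and let $H_j\subseteq F$ be the preimage of $J_j$. We show by downward induction that $H_j$ is undistorted in $F$. This is clear for $H_r=F$.

Suppose it holds for $H_j$, with generators $h_l$. The involution shows that $\Delta'_j$ is finitely generated. So Lemma 4 gives a surjection $Q\to H_j/H_{j-1}$ with undistorted kernel $W$. Lift it to a bimodule map $\phi:Q\to H_j$, and choose $q_l\in Q$ with $h_l-\phi(q_l)\in H_{j-1}$.

Let $z\in H_{j-1}\cap F_d$. Write $z=\sum fh_lf'$ with all $f,f'$ of degree $O(d)$. The corresponding sum $q=\sum fq_lf'$ lies in $W\cap Q[O(d)]\subseteq W[O(d)]$, and
$$z=\sum f\,(h_l-\phi(q_l))\,f'+\phi(q).$$
Thus $H_{j-1}$ is undistorted, generated by the $h_l-\phi(q_l)$ and the images of the generators of $W$. In particular $H_0$ is a finitely generated ideal, so $A$ is finitely presented.

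Now let $k$ be a field. Write $A_d$ for the image of $F_d$, and $(B_j)_d$ for the analogous subspace of $B_j$. Since $H_j$ is undistorted, (1) shows that $H_j\cap F_d$ maps to matrices with entries in $(B_j)_{O(d)}$. Hence
$$\dim A_d\le\sum_jn_j^2\dim(B_j)_{O(d)}.$$
Conversely, in the notation of Lemma 4, the elements of $e_1G_d$ have degree $O(d)$ in $P$. Their images in $\Delta_j$ show that $\dim(B_j)_d\le(\operatorname{rank}P)\dim A_{O(d)}$. The two inequalities give the formula. ∎

**Proof of Theorem B.** Lemma 1 gives (d)⇒(c), Proposition 5 gives (c)⇒(b), and (b)⇒(a) is trivial.

We prove (a)⇒(d) by induction on $r$. The affine algebra $A/J_1$ satisfies (d), which handles the layers $j\ge2$. It also follows that $A/J_1$ is finitely presented. Since $A$ is affine, $J_1$ is therefore finitely generated as a two-sided ideal.

Identify $J_1$ with $\Delta_1\otimes_{B_1}\Delta_1$ by $uv^{\mathsf T}\leftrightarrow u\otimes v$. By (2),
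$$a\cdot(u\otimes v)\cdot a'=au\otimes i(a')v.$$
Hence $\Delta_1\otimes_{B_1}\Delta_1$ is a finitely generated $A\otimes_kA$-module. Let $\xi$ be a point of $B_1$ and $L$ a simple quotient of $\Delta(\xi)$. The image of this module in $L\otimes_KL$ is nonzero, finitely generated and stable under $\xi(B_1)$. By Lemma 2, $L$ controls $\xi$. ∎

## 5. Proofs of Theorems C and D

Put $S=\hat B\,\Phi(A)=\prod_jB_j\lambda_j(A)$, a finite $\hat B$-algebra. For a point $\xi$, put $S_\xi=S\otimes_{\hat B}K$. This is a finite-dimensional quotient algebra of $K\otimes_kA$.

**Lemma 6.** The simple $S_\xi$-modules are exactly the composition factors of $\Delta(\xi)$.

*Proof.* Let $\xi$ be a point of $B_j$. Take $s=\sum s_l\otimes c_l\in S_\xi$, with $s_l\in B_j\lambda_j(A)$. Apply the Cayley–Hamilton theorem to $\sum s_lt_l$, with commuting indeterminates $t_l$, and specialise $t_l\mapsto c_l$. This shows that $s$ satisfies, in $S_\xi$, its characteristic polynomial on $\Delta(\xi)$.

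So the common annihilator of the composition factors of $\Delta(\xi)$ is a nil ideal of $S_\xi$. Every simple $S_\xi$-module therefore occurs among them. ∎

**Proof of Theorem C.** The involution interchanges the left and right Noetherian conditions. As a left $A$-module, $\hat A$ is the direct sum of the layers. So (a) is equivalent to $\hat A$ being a Noetherian $A$-module. By Proposition 5, (a) implies finite presentation.

(a)⇒(b). For $b\in\hat B$, the module $\sum_{m\ge0}\Phi(A)b^m$ is finitely generated.

(b)⇒(c). Monomials with bounded exponents in finitely many generators of $\hat B$ generate $S$ over $\Phi(A)$.

(c)⇒(a). The Noetherian ring $S$ is generated as a $\Phi(A)$-module by finitely many central elements. By Eisenbud's theorem [E], a subring with this property is left Noetherian. Since $\hat A$ is finite over $S$, it is a Noetherian $\Phi(A)$-module.

(d)⇒(c). By Lemma 6, Lemma 1 applies to the $A\otimes\hat B$-module $S$.

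(a)⇒(d). Let $L$ be a composition factor of $\Delta(\xi)$ and let $0\ne v\in L$. By (c), $Sv$ is a finitely generated $A$-module. It is stable under $\xi(B_j)$, and $A$ is affine, so Lemma 2 applies. ∎

**Proof of Theorem D.** We use the standard properties of GK dimension in [MR, Chapter 8]. The domain $k+\delta\bar B$ in (4) has the same fraction field as $\bar B$. So (4) gives
$$\operatorname{GKdim}A/P(j,\mathfrak p)=\dim B_j/\mathfrak p.$$
The algebra $A/N$ is a subdirect product of finitely many of these quotients, namely those with $\mathfrak p$ minimal in $U_j$. This proves the first formula.

If $A$ is affine, apply Theorem B and Proposition 5.

If all determinants are non-zero-divisors, then $U_j$ is dense in $\operatorname{Spec}B_j$. Also $\Phi$ is injective, since its diagonal components $X\mapsto X\psi_j$ are. Hence
$$\max_j\dim B_j=\operatorname{GKdim}A/N\le\operatorname{GKdim}A\le\operatorname{GKdim}\hat A=\max_j\dim B_j.\qquad∎$$

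## 6. Centres

In this section a semiprime $A$ is identified with $\Phi(A)$, so that $Z=A\cap\hat B$.

**Proof of Theorem E(1).** A semiprime PI ring with Noetherian centre is finite over its centre [MR, 13.6.14]. So if $Z$ is Noetherian, all layers are Noetherian $Z$-modules, and $\hat B$ is finite over $Z$. If $\hat B$ is integral over $Z$, then $Z$ is affine by the Artin–Tate lemma. If $Z$ is affine, it is Noetherian. ∎

### Positive characteristic

Let $R\subseteq R'$ be PI rings, with $R'$ generated as an $R$-module by finitely many central elements. Contraction maps $\operatorname{Spec}R'$ onto $\operatorname{Spec}R$ [MR, §10.2].

By Posner's theorem [MR, 13.6.5], each prime factor $R/P$ has a central simple quotient ring, whose centre $\kappa(P)$ is the fraction field of the centre of $R/P$. If $P'$ lies over $P$, the quotient ring of $R'/P'$ arises from that of $R/P$ by the finite scalar extension $\kappa(P)\subseteq\kappa(P')$.

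Finite-dimensional simple representations of $R$ over an algebraically closed field $K$ correspond to pairs consisting of a prime $P$ and an embedding $\kappa(P)\to K$. Consequently every such representation extends to $R'$. The extension is always unique if and only if contraction is injective and all $\kappa(P')/\kappa(P)$ are purely inseparable. We then call $R\subseteq R'$ *radicial*.

The next lemma is a noncommutative version of a familiar property of finite universal homeomorphisms.

**Lemma 7.** Let $R$ be a Noetherian PI ring of characteristic $p$. Let $R'=R[c]$ be a finite radicial extension, with $c$ central. Then $c^{p^e}\in R$ for some $e$.

*Proof.* The radicial property passes to factor rings of $R'$, taken over the image of $R$, and to the subrings $R[c^q]$. Here $q,q'$ always denote powers of $p$.

Suppose there is a counterexample. By Noetherian induction, assume that no proper factor ring of $R$ is the smaller ring in a counterexample. Factor out an ideal of $R'$ maximal subject to leaving a counterexample; it meets $R$ in zero.

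Now for every nonzero ideal $\mathfrak n$ of $R'$ we can write $c^q=a+u$, with $a\in R$ and $u\in\mathfrak n$, for some $q$. Since $c$ is central, $a$ and $u$ commute, and so
$$c^{qq'}=a^{q'}+u^{q'}. \tag{6}$$
In particular $\mathfrak n$ is not nilpotent. Thus $R'$ is semiprime.

Suppose $R'$ is not prime. Then it has nonzero ideals with $\mathfrak n\cap\mathfrak n'=0$. By (6), we may write $c^q=a+u=a'+u'$ with the same $q$, where $a,a'\in R$, $u\in\mathfrak n$ and $u'\in\mathfrak n'$. Thus $u-u'\in R$.

A prime of $R$ containing $\mathfrak a=(\mathfrak n\cap R)+(\mathfrak n'\cap R)$ lies under a prime containing $\mathfrak n$ and under one containing $\mathfrak n'$. These two primes coincide, so the given prime contains $u-u'$. Hence $u-u'$ is nilpotent modulo $\mathfrak a$, and $u^{q'}-u'^{q'}\in\mathfrak a$ for some $q'$. The sum $\mathfrak n+\mathfrak n'$ is direct, so $u^{q'}\in R$. By (6), $c^{qq'}\in R$, a contradiction.

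So $R'$ and $R$ are prime. By pure inseparability, some $c^q$ lies in the fraction field of the centre of $R$. As $R''=R[c^q]$ is finite over $R$, there is a nonzero central $z\in R$ with $zR''\subseteq R$. Then $R/zR''\subseteq R''/zR''$ is a counterexample, contrary to the choice of $R$. ∎

**Proof of the criterion in Theorem E(2).** If $Z$ is Noetherian, then $A$ and $\hat B$ are finite over $Z$, so $A$ is Noetherian. Linked points agree on $Z$. The number of generators of the $Z$-module $\hat B$ therefore bounds the size of the linkage classes.

Conversely, suppose $A$ is Noetherian and all classes have at most $d$ elements. Put $\mathcal X=\operatorname{Spec}\hat B$. By Theorem C, the $\hat B\otimes_k\hat B$-module $S\otimes_AS$ is finite over each factor $\hat B$. Its support is therefore a closed subscheme $\Gamma\subseteq\mathcal X\times_k\mathcal X$ with both projections finite.

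The fibre of this module at $(\xi,\eta)$ is $S_\xi\otimes_{K\otimes A}S_\eta$. Both factors are quotient algebras of $K\otimes A$, so the fibre is nonzero exactly when they have a common simple module. By Lemma 6, this means that $\Delta(\xi)$ and $\Delta(\eta)$ share a composition factor.

Thus linkage is given by the image in $\mathcal X\times_k\mathcal X$ of the $d$-fold product $\Gamma\times_{\mathcal X}\dots\times_{\mathcal X}\Gamma$. This product is finite over both ends. Its reduced image is therefore closed, and is a finite set-theoretic equivalence relation on $\mathcal X_{\rm red}$.

Kollár [K, Theorem 6] proved that such a relation, on a scheme of finite type over a Noetherian $\mathbb F_p$-scheme, has a geometric quotient. In particular the quotient map is finite. In the affine case [K, Definition 4], this says that $\hat B$ is integral over the subring $C$ of elements that are constant on linkage classes.

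Let $c\in C$. A simple representation $L$ of $A[c]$ extends to $S$, and there $\hat B$ acts through a point $\xi$. By Lemma 6, $L|_A$ is a composition factor of $\Delta(\xi)$. So the scalar $\xi(c)$ depends only on $L|_A$, and $A\subseteq A[c]$ is radicial. By Lemma 7, some $c^{p^e}$ lies in $A\cap\hat B=Z$. Hence $\hat B$ is integral over $Z$. ∎

### Counterexamples

Matrix rings of the following kind are a classical source of Noetherian PI rings with bad centres; see Schelter [Sch] and Sarraillé [Sa].

Let $k$ be a field, $B$ a polynomial ring over $k$, and $f\in B$ nonconstant. Let $D_1,\dots,D_m$ be affine subalgebras of $B/fB$, with preimages $C_l\subseteq B$. Put
$$\psi=\operatorname{diag}(1,f,\dots,f),\qquad J=M_{m+1}(B)\psi,\qquad A=J+\operatorname{diag}(0,C_1,\dots,C_m).$$
Then $A$ is a subalgebra of $M_{m+1}(B)$, with ideal $J$ and $A/J=\prod_lD_l$.

The involution $i(a)=\psi^{-1}a^{\mathsf T}\psi$ fixes diagonal matrices and sends $X\psi$ to $X^{\mathsf T}\psi$. Identifying $X\psi$ with $X$, equations (1) and (2) hold with $\lambda(a)=a$. Diagonal matrices provide $i$-stable complements for the chain. Hence $A$ is affine cellular, with idempotent layers $J,D_1,\dots,D_m$ and trivial involutions on all coefficient rings.

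Since $A\supseteq fM_{m+1}(B)$, it is prime, with centre $Z=\bigcap_lC_l$. Thus
$$Z/fB=\bigcap_lD_l.$$
Moreover $BA/J=(B/fB)^m$. By Theorem C(c), $A$ is Noetherian if and only if $B/fB$ is finite over every $D_l$.

**Failure of the criterion in characteristic zero.** Following [K, Example 9], take $B=k[y,t]$, $f=t^2$, $D_1=k[y]$ and $D_2=k[y+t]$. Then $A$ is Noetherian.

A point of $B$ with $t\ne0$ is linked only to itself. A point with $t=0$ is linked, apart from itself, only to its restrictions to $D_1$ and $D_2$. So the classes have at most three elements.

But $h(y+t)\equiv h(y)+th'(y)$ modulo $t^2$. In characteristic zero this gives $D_1\cap D_2=k$, and $Z=k+t^2k[y,t]$ is not Noetherian. ∎

**Proof of Theorem E(3).** By Totaro [T, Theorem 0.1], over every field there is a linear representation $V$ of $\mathbb G_a^3$ whose invariant ring $C\subseteq k[V]$ is not affine. Being connected graded, $C$ is not Noetherian.

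On $\Lambda=k[V][s_1,s_2,s_3]$ define endomorphisms
$$g_1=\mathrm{id},\qquad (g_2h)(v,s)=h(s\cdot v,s),\qquad (g_3h)(v,s)=h(v,s_1^2,s_2^2,s_3^2).$$
The ring $\Lambda$ is finite over the image of each. The fixed ring of $g_3$ is $k[V]$, so the common fixed ring is $C$.

Take $B=\Lambda[t]$ and $f=t(t-1)$, so that $B/fB=\Lambda\times\Lambda$. Let $D_l\cong\Lambda$ be the graph of $g_l$. Then $A$ is prime and Noetherian, hence finitely presented, and its cell data are as claimed. Since $Z/fB\cong C$, the centre is not Noetherian.

Suppose $Z$ were an affine cellular $k$-algebra. Apply (4) to its prime factor ring $C$. Commutativity forces $\pi$ to be one-dimensional. So there are an affine domain $C'=\bar BC$ and $0\ne\delta\in C$ with
$$\delta C'\subseteq C\subseteq C'.$$
Let $b\in C'$. Then $b\in\operatorname{Frac}C\subseteq k(V)$, and $\delta b^e\in k[V]$ for all $e$. Unique factorisation gives $b\in k[V]$. As a quotient of invariants, $b$ is invariant. Thus $C=C'$ is affine, a contradiction. ∎

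## 7. Twisted cell ideals

In applications, the flip in the definition of a cell ideal is often composed with the involution $\sigma$ of $B$. Equation (2) then becomes $\rho(a)=\sigma(\lambda(i(a)))^{\mathsf T}$.

Theorems A, C and E hold unchanged for this variant. So does Theorem D, with "affine" replaced by condition (c) of Theorem B. However, (a) no longer implies (c) in Theorem B. For example, $k\langle x,y\rangle/(y)^2$ is affine, and its twisted cell ideal $(y)\cong k[x]\otimes k[x]$ is not a finitely generated left ideal.

The following criterion uses only (1), so it answers Question 2 under either convention.

**Theorem F.** For a cell ideal $J$, the algebra $A$ is affine if and only if $A/J^2$ is affine. Consequently, an affine cellular algebra is affine if and only if it has a finite subset on which no nonzero $k$-derivation into a bimodule vanishes.

*Proof.* Suppose $A/J^2$ is affine but $A$ is not. By Noetherian induction in $B$, assume that $A/M_n(\mathfrak b)$ is affine for every ideal $\mathfrak b\ne0$. Then no such $M_n(\mathfrak b)$ lies in an affine subalgebra of $A$. Also $I\ne0$, since $J^2=M_n(I)$.

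*Step 1: $B$ is a domain.* Suppose $c\ne0$ and $bcI=0$. Write $A=A'+M_n(cB)$ with $A'$ affine. Then
$$M_n(bI)\subseteq\sum_{s,t}A\cdot(bE_{st})=\sum_{s,t}A'\cdot(bE_{st}),$$
so $bI=0$. If $bc=0$ with $b,c\ne0$, applying this twice gives first $bI=0$ and then $I=0$, which is false.

Let $\pi$ be the representation of Section 3 for $\mathfrak p=0$, and let $T$ be the ring of characteristic coefficients of $\pi(A)$. Since $\operatorname{tr}\pi(X)=\operatorname{tr}(X\psi)$ for $X\in J$, we have $I\subseteq T$. Fix a nonzero entry $f=\psi_{uv}$. There is a $\kappa$-linear form $\ell$ with $\ell(\pi(a))=(\psi\lambda(a))_{uv}$.

*Step 2: $B$ is integral over $T$.* Choose an affine $A'$ containing the matrix units, with $A=A'+M_n(f^3B)$. Then $\pi(A')$ spans the endomorphism ring. Let $T'\subseteq T$ be its ring of characteristic coefficients. By (T2), $M=\ell(T'\pi(A'))$ is a Noetherian $T'$-module.

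Since $\ell(\pi(bE_{vu}))=f^2b$, we have $f^2B\subseteq M+f^3B$. Put $B'=T'B$. Then $B'/fB'\cong f^2B'/f^3B'$ is a subquotient of $M$, and so is finite over $T'$. Thus for every $b\in B$ there is a monic $h\in T'[t]$ with $h(b)\in fB'\subseteq T$.

*Step 3: the contradiction.* Enlarge $A'$ so that $B$ is integral over $T'$. Then $B\subseteq\sum_lT'b_l$ for finitely many $b_l\in B$. Let $C\ne0$ be a common ideal of $\pi(A')$ and $T'\pi(A')$. It spans the endomorphism ring, so there is $0\ne\delta\in\ell(C)\subseteq B$. Then
$$\delta B\subseteq\sum_l\ell(\pi(A'))\,b_l.$$
By (3), $M_n(\delta B)$ lies in the affine algebra generated by $A'$ and the $b_lE_{st}$. This contradiction proves the first assertion.

For the second assertion, a finite generating set has the stated property. Conversely, suppose a finite set $\Sigma$ has it. The property passes to quotients, so $A/J_1$ is affine by induction on $r$. Choose an affine $A'\supseteq\Sigma$ with $A=A'+J_1$.

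Then $H=J_1^2+(A'\cap J_1)$ is an ideal. The algebra $A/H$ is the direct sum of the image of $A'$ and the square-zero ideal $J_1/H$. Projection onto $J_1/H$ is a derivation vanishing on $\Sigma$, so $H=J_1$. Hence $A=A'+J_1^2$, and the first assertion applies. ∎
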